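# A short compactness proof of the Lamacz–Schweizer uniqueness and transmission theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamacz and Schweizer introduced an outgoing wave condition for photonic crystals. They proved that, at an interface, it implies uniqueness and conservation of the vertical wave number, both in the sense of Bloch measures. We give a self-contained proof of both theorems in about two pages. Instead of truncating the solution, we average its translates. These averages are exact solutions, and by compactness they become exact Bloch waves in the limit. The original proof needs $C^1$ coefficients and a frequency below the second band. Ours covers bounded measurable coefficients and all frequencies outside a discrete set.

## 1. The theorem

We use the setting of [LS], with lengths scaled so that the period is $1$. Put $Y=(0,1)^2$ and $\langle f,g\rangle=\int_Y f\bar g$. Fix $\omega>0$ and $K\in\mathbb N$. Let $a^+$ and $a^-$ be measurable, $\mathbb Z^2$-periodic, and bounded above and below by positive constants. Set $a=a^\pm$ on $\{\pm x_1>0\}$.

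A *bounded solution* is a function $v\in H^1_{\rm loc}(\mathbb R^2)$ that is $K$-periodic in $x_2$ and satisfies

$$-\nabla\cdot(a\nabla v)=\omega^2v\ \text{ weakly},\qquad \sup_{n\in\mathbb Z^2}\|v\|_{L^2(n+Y)}<\infty. \tag{1}$$

**Bloch waves.** For $j\in[0,1]^2$, call $U$ *$j$-quasiperiodic* if $U(\cdot+n)=e^{2\pi i j\cdot n}U$ for all $n\in\mathbb Z^2$. On such functions, $L^\pm=-\nabla\cdot a^\pm\nabla$ has eigenvalues $\mu^\pm_0(j)\le\mu^\pm_1(j)\le\dots\to\infty$. They are continuous in $j$, by the min–max principle for the form $\int_Y a^\pm|(\nabla+2\pi ij)\Psi|^2$ on periodic $\Psi$.

For each $j$ fix any $L^2(Y)$-orthonormal eigenbasis $(U^\pm_{j,m})_{m\ge0}$. The *flux* and the *Poynting numbers* are

$$B^\pm(U)=\operatorname{Im}\int_Y a^\pm\,\bar U\,\partial_1U,\qquad P^\pm_{j,m}=B^\pm(U^\pm_{j,m}).$$

Let $E^\pm(j)$ be the space of $j$-quasiperiodic solutions of $L^\pm U=\omega^2U$. We also write

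$$Q_R=\{0,\tfrac1R,\dots,\tfrac{R-1}R\},\qquad \Gamma=[0,1]\times Q_K,\qquad \Sigma^\pm_l=\{j\in\Gamma:\mu_l^\pm(j)=\omega^2\}.$$

**Outgoing functions and Bloch measures.** For $R\in K\mathbb N$ consider the squares $W_R^+=(R,2R)\times(0,R)$ and $W_R^-=(-2R,-R)\times(0,R)$. The Bloch coefficients of a function $v$ on these squares are

$$\alpha^\pm_{j,m,R}=R^{-2}\int_{W_R^\pm}v\,\overline{U^\pm_{j,m}},\qquad j\in Q_R^2,\ m\ge0.$$

The function $v$ is *outgoing at $\pm\infty$* if

$$\sum_{(j,m):\ \pm P^\pm_{j,m}<0}|\alpha^\pm_{j,m,R}|^2\to0\qquad(R\to\infty). \tag{2}$$

A *Bloch measure* $\nu_l^\pm$ of $v$ is a weak-$*$ limit of $\sum_j|\alpha^\pm_{j,l,R}|^2\delta_j$ along a subsequence $R\to\infty$.

Our only hypothesis is that Bloch waves with frequency $\omega$ and the same $j$ travel in the same direction:

> **(D)** For both media and every $j\in\Gamma$, the function $\operatorname{sgn}B^\pm\in\{-1,0,1\}$ is constant on $E^\pm(j)\setminus\{0\}$.

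Since $B^\pm(cU)=|c|^2B^\pm(U)$, this is automatic when $\dim E^\pm(j)\le1$.

**Theorem 1.** *Assume* (D), *and let $l\ge0$.*

**(a) Uniqueness.** *If a bounded solution $v$ is outgoing at both ends, then its Bloch measures satisfy*

$$\operatorname{supp}\nu^\pm_l\subset\{j\in\Sigma^\pm_l:\ P^\pm_{j,l}=0\}.$$

**(b) Transmission.** *Let $U_{\rm inc}=e^{2\pi ik\cdot x}$ with $k\in\mathbb R^2$ and $Kk_2\in\mathbb Z$. Let $u$ be a bounded solution such that $u$ is outgoing at $+\infty$ and $u-U_{\rm inc}$ is outgoing at $-\infty$. Then the Bloch measures of $u$ satisfy*

$$\operatorname{supp}\nu^\pm_l\subset\{j\in\Sigma^\pm_l:\ P^\pm_{j,l}=0\ \text{ or }\ j_2\equiv k_2 \bmod 1\}.$$

This contains the two main results of [LS], Theorems 1.3 and 1.5, including the case of singular frequencies. The correspondence is as follows.

- In [LS] it is assumed that $a^-=1$, $a^+\in C^1$ and $\omega^2<\inf_j\mu_1^\pm(j)$. Then $\dim E^\pm(j)\le1$, so (D) holds. For $l\ge1$ the set $\Sigma_l^\pm$ is empty, so $\nu^\pm_l=0$.
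- The bound in (1) is part of their outgoing wave condition. The difference of two solutions as in (b) is outgoing at both ends, by the triangle inequality in $\ell^2$. So (a) applies to it.
- They define Bloch measures after multiplying by a uniformly bounded cut-off, equal to $1$ outside the at most $4R$ boundary cells of $W_R^\pm$. By Bessel's inequality, the coefficient vector is bounded in $\ell^2$ and the cut-off changes it by $O(R^{-1/2})$. The limit measures are therefore the same.
- Their equation $j_2=k_2$ is to be read modulo $1$, since $k_2$ may be negative.

## 2. Previous work and what is new

The only proof of these theorems that I know is the original one [LS]. It truncates the solution, expands it in Bloch waves, and estimates the resulting pieces and their fluxes. It uses nine lemmas (2.1, 2.5, 3.4, 3.5, 3.10, A.1–A.4) and three propositions (4.3–4.5). The authors conjecture in their §1.4 that conclusion (a) holds at all frequencies.

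Dohnal and Schweizer [DS] base a numerical scheme on condition (2). Modal descriptions of solutions in periodic waveguides are developed in [HS, FJ, KS] by operator theory, and in [S] by energy methods. Where they apply, they give more information than a Bloch measure does. They require substantially more theory, and [FJ, KS, S] assume a non-degenerate frequency. We use none of these results.

**The main contribution is the proof in Section 3.** It lifts the Bloch measure to a measure that also records the shape of each wave. The lifted measure lives on exact Bloch waves of frequency $\omega$. This one fact, property (i) below, replaces most of the estimates of [LS].

| Task | In [LS] | Here |
|---|---|---|
| Non-periodicity of $v$ on $W_R^\pm$ | cut-offs and a commutator estimate (3.4) | a telescoping sum |
| Removing higher bands, in $L^2$ and $H^1$ | gap and interpolation estimates (3.5, A.4) | property (i) |
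| Localising to $\mu_l=\omega^2$ | a separate argument (4.5) | property (i) |
| Computing the flux | splitting by projections, with error terms (3.10, 4.3) | an exact Parseval identity |
| Vertical wave number | pre-Bloch projections (2.1, A.1, A.2) | one finite difference |

The proof also gives more. It needs no regularity of $a$, and Section 4 shows that (D) holds outside a discrete set of frequencies. This proves the conjecture of [LS] outside that set. Section 4 is not needed for the theorems of [LS].

**Credit and tools.** Step 1 below is standard and also appears in [LS]. So does the comparison of the signs of the fluxes at the two ends, which is the classical energy argument for radiation conditions. The averages in Step 2 form a finite Floquet transform [Ku]. Recording normalised directions in a measure is an idea borrowed from generalised Young measures [DM] and defect measures [G, T]. Beyond the spectral facts stated in Section 1, Section 3 uses only Rellich's compact embedding and weak compactness of bounded sets of functions and of measures.

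## 3. Proof of Theorem 1

In Steps 1–4, $v$ is any bounded solution. Constants $C$ do not depend on $R$ or $j$.

### Step 1. Two standard consequences of the equation

Let $\theta=\theta(x_1)$ be real, Lipschitz and compactly supported. Test (1) on $\mathbb R\times(0,K)$ with $\theta^2\bar v$. Young's inequality gives $\int\theta^2|\nabla v|^2\le C\int(\theta^2+\theta'^2)|v|^2$. Hence

$$\sup_n\|v\|_{H^1(n+Y)}<\infty. \tag{3}$$

Testing with $\theta\bar v$ and taking imaginary parts gives $\operatorname{Im}\int\theta' a\bar v\,\partial_1v=0$. Choose $\theta=1$ on $[-R,R]$, decreasing linearly to $0$ at $\pm2R$. Then

$$F_R^+=F_R^-,\qquad\text{where }F^\pm_R=R^{-2}\operatorname{Im}\int_{W^\pm_R}a\,\bar v\,\partial_1v. \tag{4}$$

### Step 2. Averaging translates

Fix one end and drop the superscript $\pm$. Let $S=(0,2)^2$, and write $\|\cdot\|$ for the norm of $H^1(S)$. We measure the failure of quasiperiodicity by

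$$d(j,V)=\sum_{p\in\{0,1\}^2}\big\|e^{-2\pi ij\cdot p}\,V(\cdot+p)-V\big\|^2_{L^2(Y)}.$$

If $d(j,V)=0$, then $V$ agrees on $S$ with the $j$-quasiperiodic extension of $V|_Y$. If also $LV=\mu V$ in $S$, the extension solves this equation in $\mathbb R^2$, because the integer translates of $S$ form an open cover. We identify such a $V$ with its extension.

Let $\Lambda=\{n\in\mathbb Z^2:n+Y\subset W_R\}$. For $j\in Q_R^2$ put

$$V_j=R^{-2}\sum_{n\in\Lambda}e^{-2\pi ij\cdot n}\,v(\cdot+n).$$

All the squares $n+S$ lie on the same side of the interface, so $LV_j=\omega^2V_j$ in $S$. Quasiperiodicity of $U_{j,m}$ gives

$$\langle V_j,U_{j,m}\rangle=\alpha_{j,m,R}. \tag{5}$$

By orthogonality of the characters of $(\mathbb Z/R\mathbb Z)^2$, every sesquilinear form $q$ satisfies

$$\sum_jq(V_j,V_j)=R^{-2}\sum_{n\in\Lambda}q\big(v(\cdot+n),v(\cdot+n)\big).$$

In particular, using (3),

$$\sum_j\|V_j\|^2\le C,\qquad \sum_jB(V_j)=F_R. \tag{6}$$

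Now observe that $e^{-2\pi ij\cdot p}V_j(\cdot+p)$ is the sum defining $V_j$, taken over $\Lambda+p$ instead of $\Lambda$. This has two consequences.

First, the summand is $R$-periodic in $n_2$, so $V_j(\cdot+e_2)=e^{2\pi ij_2}V_j$. Since $V_j$ is $K$-periodic in $x_2$, it vanishes unless $j\in\Gamma$. This leaves at most $KR$ values of $j$.

Second, for $p\in\{0,1\}^2$ the sets $\Lambda$ and $\Lambda+p$ differ in at most $4R$ points, so $d(j,V_j)\le CR^{-2}$. Summing over the remaining $j$ gives

$$\sum_jd(j,V_j)\le C/R. \tag{7}$$

### Step 3. A compact space

Let $X$ be the set of triples $(j,(U_m)_{m\ge0},V)$ in which

- $j\in\Gamma$;
- the $U_m$ are $j$-quasiperiodic and orthonormal in $L^2(Y)$, and $LU_m=\mu_m(j)U_m$;
- $LV=\omega^2V$ in $S$, and $\|V\|\le1$.

By counting dimensions, the $U_m$ with $\mu_m(j)=\omega^2$ form a basis of $E(j)$. The other $U_m$ are orthogonal to $E(j)$.

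Give $X$ the product topology, using the weak topology of $H^1(S)$ for each function. Since $\int_Ya|\nabla U_m|^2=\mu_m(j)$, each of these functions ranges in a fixed ball of $H^1(S)$. Such balls are weakly compact and metrisable. On them, weak convergence implies strong $L^2(S)$ convergence, by Rellich's theorem.

It follows that $d(j,V)$, $d(j,U_m)$ and all the $L^2(Y)$ inner products are continuous. So are $B(V)$ and $B(U_m)$, because only one factor in $B$ carries a derivative. As $\mu_m$ is continuous, all the conditions defining $X$ pass to limits. Thus $X$ is compact and metrisable.

### Step 4. The lifted Bloch measure

Define a positive measure on $X$ by

$$\rho_R=\sum_{j:\ \|V_j\|\ne0}\|V_j\|^2\ \delta_{\left(j,\ (U_{j,m})_m,\ V_j/\|V_j\|\right)}.$$

Its mass is bounded, by (6). Given a Bloch measure $\nu_l$, refine its defining subsequence so that $\rho^\pm_R\to\rho^\pm$ weak-$*$ at both ends. If $f$ is continuous on $X$ and homogeneous of degree two in $V$, then

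$$\int f\,d\rho=\lim_R\sum_jf\big(j,(U_{j,m})_m,V_j\big).$$

We make four choices of $f$. Recall that a continuous function $f\ge0$ with integral zero vanishes on $\operatorname{supp}\rho$.

**(i)** *On $\operatorname{supp}\rho$ we have $V\in E(j)$.* Take $f=d(j,V)$ and use (7).

**(ii)** *The measure $\nu_l$ is the image of $|\langle V,U_l\rangle|^2\rho$ under the projection to $j$.* Take $f=\phi(j)|\langle V,U_l\rangle|^2$ with $\phi$ continuous, and use (5).

**(iii)** *We have $\int B^+(V)\,d\rho^+=\int B^-(V)\,d\rho^-$.* Take $f=B(V)$ and use (6) and (4).

**(iv)** *If $v$ is outgoing at $\pm\infty$, then on $\operatorname{supp}\rho^\pm$ we have $\pm B^\pm(U_m)\ge0$ whenever $\langle V,U_m\rangle\ne0$.* For fixed $m$ take $f=\max\{\mp B^\pm(U_m),0\}\,|\langle V,U_m\rangle|^2$. The first factor is bounded on $X$, so $\int f\,d\rho^\pm=0$ by (5) and (2).

By (i), on $\operatorname{supp}\rho$ the condition $\langle V,U_l\rangle\ne0$ forces $\mu_l(j)=\omega^2$. Since $\Sigma_l$ is closed, (ii) gives

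$$\operatorname{supp}\nu_l\subset\Sigma_l\qquad\text{for every bounded solution.} \tag{8}$$

### Step 5. Proof of (a)

Take a point of $\operatorname{supp}\rho^\pm$ with $V\ne0$. By (i), $V\in E^\pm(j)$, so $\langle V,U_m\rangle\neq0$ for some $U_m\in E^\pm(j)$. Then (iv) and (D) give $\pm B^\pm(V)\ge0$. This inequality also holds when $V=0$.

Thus in (iii) the left integrand is nonnegative and the right one is nonpositive. Hence $B^\pm(V)=0$ on $\operatorname{supp}\rho^\pm$.

At a point of either support with $\langle V,U_l\rangle\ne0$, both $V$ and $U_l$ lie in $E(j)\setminus\{0\}$. So $B(U_l)=0$ by (D). By (ii), $\nu_l$ is therefore carried by the projection to $\Gamma$ of the compact set

$$\{\mu_l(j)=\omega^2,\ B(U_l)=0\}\subset X.$$

This projection is closed, so it contains $\operatorname{supp}\nu_l$. Each of its points lies in $\Sigma_l$ and has $P_{j,l}=0$, again by (D). ∎

### Step 6. Proof of (b)

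Put $Tw=w(\cdot+e_2)-e^{2\pi ik_2}w$. The operator $T$ preserves bounded solutions and annihilates $U_{\rm inc}$. If $w$ is $K$-periodic in $x_2$, then $T$ multiplies its Bloch coefficients $\alpha^\pm_{j,m,R}$ by the bounded continuous function

$$g(j)=e^{2\pi ij_2}-e^{2\pi ik_2}.$$

Hence $Tu=T(u-U_{\rm inc})$ is outgoing at both ends. If $\nu_l^\pm$ is a Bloch measure of $u$, then $|g|^2\nu^\pm_l$ is a Bloch measure of $Tu$.

Let $j\in\operatorname{supp}\nu_l^\pm$. Then $j\in\Sigma_l^\pm$ by (8). If $j_2\not\equiv k_2 \bmod 1$, then $g(j)\ne0$, so $j\in\operatorname{supp}(|g|^2\nu^\pm_l)$. Part (a) gives $P^\pm_{j,l}=0$. ∎

## 4. Complement: the conjecture for higher frequencies

**Proposition 2.** *In every bounded interval,* (D) *fails for at most finitely many $\omega$.*

*Proof.* Fix a medium and $j_2\in Q_K$, and write $j=(t,j_2)$. The forms

$$h_t(\Psi,\Psi)=\int_Ya\,|(\nabla+2\pi ij)\Psi|^2$$

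on periodic $H^1$ functions define a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich–Kato theorem [Ka, Ch. VII, Theorem 3.9 and §4], the eigenvalues of such a family and an orthonormal eigenbasis can be labelled as functions $\lambda_n(t)$ and $\Psi_n(t)$, each analytic near $[0,1]$.

Differentiating $h_t(\Psi_n,\Psi_p)=\lambda_n\delta_{np}$ gives $h_t'(\Psi_n,\Psi_p)=\lambda_n'\delta_{np}$ wherever $\lambda_n(t)=\lambda_p(t)$. Direct computation gives $h_t'(\Psi,\Psi)=4\pi B(e^{2\pi ij\cdot x}\Psi)$. So the eigenvalues of the Hermitian form $B$ on $E(j)$ are the numbers $\lambda_n'(t)/4\pi$ for which $\lambda_n(t)=\omega^2$. Thus (D) can fail only if two branches meet at height $\omega^2$ with different slopes.

The same formula and Cauchy–Schwarz give $|\lambda_n'|\le C(1+\lambda_n)$, with $C$ independent of $n$. Hence $1+\lambda_n(t)\ge e^{-C}(1+\lambda_n(0))$ on $[0,1]$, and only finitely many branches go below any given height. Two analytic branches that are not identical meet only finitely often in $[0,1]$. ∎

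If the eigenbases are arbitrary, the exceptional frequencies cannot simply be included in Theorem 1.

**Example 3.** Take $a\equiv1$, $K=2$, $\omega=\pi$ and $j=(\frac12,0)$. Then $j\in Q_R^2$ for every admissible $R$, and $\mu^\pm_0(j)=\mu^\pm_1(j)=\omega^2$. Choose

$$U^-_{j,0}=e^{-i\pi x_1},\quad U^-_{j,1}=e^{i\pi x_1},\qquad U^+_{j,0}=\sqrt2\cos\pi x_1,\quad U^+_{j,1}=\sqrt2\sin\pi x_1.$$

Both Poynting numbers on the right vanish, so $v=e^{-i\pi x_1}$ satisfies (2) at both ends. But $\nu_0^-=\delta_j$ and $P^-_{j,0}=-\pi\ne0$, so conclusion (a) fails.

The failure comes from a basis that does not diagonalise the flux. Such bases can always be avoided, and then a version of (a) holds at every frequency.

**Proposition 4.** *Let $\omega>0$ be arbitrary. Suppose that, for all $j\in\Gamma$, those $U^\pm_{j,m}$ that lie in $E^\pm(j)$ diagonalise the Hermitian form $B^\pm$ on $E^\pm(j)$. Let $v$ be a bounded solution that is outgoing at both ends. Then every $j\in\operatorname{supp}\nu_l^\pm$ lies in $\Sigma_l^\pm$, and $P^\pm_{j,m}=0$ for some $m$ with $\mu_m^\pm(j)=\omega^2$.*

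*Proof.* Steps 1–4 did not use (D). Polarise the flux as

$$B(U,\Phi)=\frac1{2i}\int_Ya\,(\bar\Phi\,\partial_1U-U\,\partial_1\bar\Phi).$$

We claim that at each point $(j,(U_m),V)$ of $\operatorname{supp}\rho$, the $U_m$ in $E(j)$ diagonalise $B$.

The point is a limit of atoms of the measures $\rho_R$. So there are $j^r\to j$ in $\Gamma$ with $U_m^r:=U_{j^r,m}\rightharpoonup U_m$ for all $m$. If $j^r=j$ infinitely often, the claim is the hypothesis. Otherwise, for large $r$ we have $2\pi(j^r-j)=t_re_1$ with $0\ne t_r\to0$.

Let $U_m,\Phi\in E(j)$. Test the equation for $U^r_m$ with $e^{-it_rx_1}\bar\Phi$, test the equation for $\bar\Phi$ with $e^{-it_rx_1}U_m^r$, and subtract. Boundary terms cancel by quasiperiodicity, and we obtain

$$\frac{\mu_m(j^r)-\omega^2}{2t_r}\int_Ye^{-it_rx_1}U_m^r\bar\Phi=\frac1{2i}\int_Ye^{-it_rx_1}a\,(\bar\Phi\,\partial_1U^r_m-U^r_m\,\partial_1\bar\Phi).$$

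The choice $\Phi=U_m$ shows that the quotient on the left tends to $B(U_m)$. For general $\Phi$ the limit then reads $B(U_m,\Phi)=B(U_m)\langle U_m,\Phi\rangle$. This proves the claim.

Together with (i), the claim gives

$$B(V)=\sum_mB(U_m)\,|\langle V,U_m\rangle|^2\qquad\text{on }\operatorname{supp}\rho.$$

By (iv), all terms are nonnegative at the right end and nonpositive at the left end. By (iii), they all vanish. So by (ii), $\operatorname{supp}\nu_l$ lies in the projection of the compact set

$$\operatorname{supp}\rho\cap\{\mu_l(j)=\omega^2,\ B(U_l)=0\}.$$

For $j$ in this projection the form $B$ is degenerate on $E(j)$. Hence one of its diagonal entries $P_{j,m}$ is zero. ∎

Proposition 4 is the conjectured statement up to the labelling of bands that meet at $j$. At the exceptional frequencies we do not claim that one can take $m=l$.
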